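\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}_3}

\title{List-coloring graphs on surfaces without cycles of lengths $4$ to $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák and Postle proved that planar graphs without cycles of lengths $4$ to $8$ are $3$-choosable. We show that it suffices to exclude the lengths $4$ to $7$, not only in the plane, but also in the projective plane, the torus and the Klein bottle. On every other surface the same holds for graphs of large edge-width. In fact, all these graphs have Alon--Tarsi number at most $3$.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colors, it has a proper coloring from these lists. Planar graphs of girth at least five are $3$-choosable~\cite{tho}. When triangles are allowed, excluding cycles of lengths $4$ and $5$ is not enough~\cite{voigt}. Borodin's argument~\cite{bor} shows that excluding the lengths $4$ to $9$ is enough. Dvořák and Postle~\cite{dp} improved this to the lengths $4$ to $8$, and pointed out that the cases of lengths $4$ to $7$ and $4$ to $6$ were open.

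Their proof identifies vertices. It uses planarity, through a precoloring extension statement, to ensure that no forbidden cycle is created. We show that cycles of length $8$ can be allowed and planarity can be relaxed at the same time.

\begin{theorem}\label{thm-torus}
Every graph without cycles of lengths $4$ to $7$ that can be drawn in the plane, the projective plane, the torus or the Klein bottle is $3$-choosable.
\end{theorem}

This cannot hold on all surfaces, as there are graphs of large girth and large chromatic number~\cite{erd}. However, the only obstructions are small ones. The \emph{edge-width} of a drawing is the length of a shortest non-contractible cycle, and is infinite if there is none.

\begin{theorem}\label{thm-surf}
For every surface $\Sigma$ there is an integer $N$ such that every graph without cycles of lengths $4$ to $7$ drawn in $\Sigma$ with edge-width greater than $N$ is $3$-choosable.
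\end{theorem}

\subsection{The graph polynomial modulo three}

The graphs in Theorems~\ref{thm-torus}--\ref{thm-seven} are simple. Auxiliary graphs may have loops and parallel edges, and a loop contributes $2$ to the degree.

\begin{definition}
For a graph $G$, let $A=\F[x_v:v\in V(G)]/(x_v^3:v\in V(G))$ and let
$$P_G=\prod_{uv\in E(G)}(x_u-x_v)\in A,$$
which is defined up to sign. The graph $G$ is \emph{good} if $P_G\ne 0$, and \emph{bad} otherwise. It is \emph{critical} if it is bad and all its proper subgraphs are good.
\end{definition}

If $G$ is good, then the same product over the integers has a monomial with non-zero coefficient and all exponents at most $2$. That is, $G$ has \emph{Alon--Tarsi number} at most $3$. Such graphs are $3$-choosable~\cite{at}, even in the online sense~\cite{schauz}. In each of our theorems we prove that the graphs in question are good.

\subsection{Coloring graphs with cycles of forbidden lengths}

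Planar graphs without cycles of lengths $4$ to $7$ are $3$-colorable~\cite{bgrs}, while those without cycles of lengths $4$ and $5$ need not be~\cite{stein}. The theorem of Dvořák and Postle has been strengthened in the plane in several ways. Liu and Li~\cite{ll} proved that it suffices to exclude adjacent cycles of length at most $8$. Jin, Kang and Zhu~\cite{jkz,kjz} proved that it suffices to exclude the lengths $4,6,8$ or the lengths $4,7,9$, even for correspondence coloring.

The best possible statement in the plane would be that excluding the lengths $4$ to $6$ suffices. We do not prove this, and as far as we know it is open even for ordinary coloring. We do obtain the following cases.

\begin{theorem}\label{thm-seven}
A planar graph without cycles of lengths $4$ to $6$ is $3$-choosable if
\begin{itemize}
\item[(a)] each $7$-cycle shares an edge with at most two triangles, or
\item[(b)] each $7$-cycle shares an edge with at most three triangles and each $8$-cycle with at most six.
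\end{itemize}
\end{theorem}

Condition (b) holds whenever the triangles are vertex-disjoint. Montassier, Raspaud and Wang~\cite{mrw} asked how far apart the triangles must be in this setting, and showed that distance three suffices. Yin and Yu~\cite{yy} lowered this to two, and Theorem~\ref{thm-seven} lowers it to one.

We make no claim about correspondence coloring, and we give no explicit value of $N$ in Theorem~\ref{thm-surf}.

\subsection{Origins of the method}

We use the potential method of Kostochka and Yancey~\cite{ky}. Lemmas~\ref{lem-local}, \ref{lem-contr}(b) and \ref{lem-attach} are polynomial counterparts of steps in their proof for ordinary coloring. For a different application of potentials to list and correspondence $3$-coloring, see~\cite{bckx}. Lemma~\ref{lem-contr}(a) is analogous to the standard contraction argument for group connectivity, a notion from~\cite{jlpt}. Products of linear forms in truncated polynomial algebras are familiar from work on additive bases and the Alon--Jaeger--Tarsi conjecture~\cite{np,yu}. Long chains of triangles also occur as reducible configurations in~\cite{jkz}.

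\section{Operations on bad graphs}

In characteristic three, every linear form $\ell\in A$ satisfies $\ell^3=0$. Hence $A=\F[y_1,\ldots,y_n]/(y_1^3,\ldots,y_n^3)$ for \emph{every} basis $y_1,\ldots,y_n$ of the linear forms. Also,
\begin{equation}\label{eq-tri}
(x_u-x_v)(x_u-x_w)(x_v-x_w)(x_u+x_v+x_w)=0,
\end{equation}
since the left side is $\alpha^3\beta-\alpha\beta^3$ for $\alpha=x_u-x_w$ and $\beta=x_v-x_w$.

For $s\in S\subseteq V(G)$, let $B_S$ be the subalgebra generated by the forms $y_v=x_v-x_s$ with $v\in S\setminus\{s\}$. Its part of top degree is spanned by $\delta_S=\prod y_v^2$. We use two facts.
\begin{itemize}
\item \emph{Every non-zero $f\in B_S$ divides $\delta_S$ in $B_S$.} Indeed, multiply $f$ by $\delta_S/m$, where $m$ is a monomial of $f$ of smallest degree in the variables $y_v$.
\item \emph{We have $\delta_SP_G\neq 0$ if and only if identifying the vertices of $S$, and keeping all edges, gives a good graph.} Indeed, multiplication by $\delta_S$ annihilates the monomials containing some $y_v$ and is injective on the span of the others.
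\end{itemize}

\begin{lemma}\label{lem-local}
Let $G$ be a bad graph, and let $v$ be a vertex incident with no loop.
\begin{itemize}
\item[(a)] If $\deg(v)\le 2$, then $G-v$ is bad.
\item[(b)] If $\deg(v)=3$ and $a,b$ are distinct neighbors of $v$, then identifying $a$ with $b$ in $G-v$ gives a bad graph.
\item[(c)] Let $uvw$ be a triangle with $\deg(u)=\deg(v)=3$. If $u$ and $v$ are joined by two edges, then $G-\{u,v\}$ is bad. Otherwise $G-\{u,v\}+ab$ is bad, where $ua$ and $vb$ are the third edges at $u$ and $v$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take the coefficient of $x_v^{\deg(v)}$ in $P_G$.

For (b), let $vc$ be the third edge at $v$. The coefficients of $x_v^2$ and $x_v$ show that $e_1=x_a+x_b+x_c$ and $e_2=x_ax_b+x_ax_c+x_bx_c$ annihilate $P_{G-v}$. Hence so does $(x_a+x_b)e_1-e_2=(x_a-x_b)^2$.

For (c), the coefficient of $x_u^2x_v^2$ in $P_G$ is $\pm2P_{G-\{u,v\}}$ in the first case and $\pm(x_a-x_b)P_{G-\{u,v\}}$ in the second.
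\end{proof}

For a non-empty subgraph $H$ of $G$, let $G/H$ be obtained by deleting $E(H)$ and identifying $V(H)$ to one vertex, the \emph{root}. For a map $c:V(H)\to\F$, let $G_c$ be obtained by deleting $E(H)$, identifying each non-empty fiber of $c$ to one vertex, and adding a complete graph on the resulting vertices.

\begin{lemma}\label{lem-contr}
Let $H$ be a non-empty good subgraph of a bad graph $G$.
\begin{itemize}
\item[(a)] The graph $G/H$ is bad.
\item[(b)] If $a,b\in V(H)$ and $(x_a-x_b)P_H\ne0$, then $G_c$ is bad for some $c$ with $c(a)\ne c(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S=V(H)$. As $P_H\in B_S$ divides $\delta_S$, we have $\delta_SP_{G-E(H)}=0$. This gives (a).

For (b), choose a homogeneous multiple $f\in B_S$ of $P_H$ with $(x_a-x_b)f=\delta_S$. Its degree is one less than that of $\delta_S$. Hence there is $c:S\to\F$ such that $\ell f=\ell(c)\delta_S$ for all linear forms $\ell\in B_S$. In particular, $c(a)\ne c(b)$.

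Let $f'$ be the product of $\delta_C$ over the non-empty fibers $C$, multiplied by the polynomial of the complete graph on representatives of these fibers. It has the same degree as $f$. The hyperplane $\{\ell:\ell(c)=0\}$ is spanned by the differences within fibers, together with the sum of the representatives if there are three fibers. These forms annihilate $f'$, the last one by (\ref{eq-tri}). An element of $B_S$ of this degree is determined by its products with linear forms, so $f'$ is a scalar multiple of $f$. Thus $f'P_{G-E(H)}=0$, which says that $G_c$ is bad.
\end{proof}

Consequently, a critical graph is either a single loop, or a connected loopless graph of minimum degree at least three without cut vertices.

\section{Chains of triangles}

A \emph{marked graph} is a graph $G$ with a set of $t(G)$ edge-disjoint \emph{selected} triangles. Edges in no selected triangle are \emph{plain}. A subgraph inherits the selected triangles that it contains. The graph $G/H$ inherits those with at most one vertex in $H$. Added edges are plain unless we say otherwise.

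The \emph{valency} of a vertex is its degree minus the number of selected triangles containing it. In a loopless graph, it counts the plain edges and selected triangles at the vertex. A vertex of valency at least three is \emph{branching}. In a loopless critical graph, every other vertex is either \emph{light} (of degree three, in one selected triangle) or a \emph{joint} (of degree four, in two selected triangles). A selected triangle has \emph{type $k$} if it consists of $k$ light vertices and $3-k$ joints. A cycle is \emph{short} if its length is $2,4,5,6$ or $7$.

A \emph{chain} is a sequence of distinct triangles $T_i=v_{i-1}v_iu_i$ of type $1$, for $i=1,\ldots,n$, where $u_i$ is light. It is a \emph{ring} if $v_0=v_n$. We write $u_ia_i$ for the plain edge at $u_i$. The chain is \emph{clean} if none of its vertices lies on a short cycle.

We dismantle chains by \emph{sweeping}. Suppose that in the current bad graph, $v_{j-1}$ is incident only with the two edges of $T_j$.
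\begin{itemize}
\item In an \emph{ordinary step}, $u_j$ has degree at most three. We delete $v_{j-1}$ and then $u_j$, and continue with $T_{j+1}$.
\item In a \emph{special step}, $u_j$ has been identified with other vertices to a vertex $z$, and $u_{j+1}$ has degree at most three. We delete $v_{j-1}$. If $u_{j+1}$ has degree two, we delete it and then $v_j$. Otherwise we apply Lemma~\ref{lem-local}(c) to $v_j$ and $u_{j+1}$, which joins $z$ to the third neighbor of $u_{j+1}$. We continue with $T_{j+2}$.
\end{itemize}
By Lemma~\ref{lem-local}, the graph stays bad.

\begin{lemma}\label{lem-ring}
If $J$ is the vertex set of a clean ring in a critical marked graph $G$, then $a_1$ and $a_2$ are distinct vertices outside $J$, and $G-J+a_1a_2$ is bad.
\end{lemma}
\begin{proof}
As the ring is clean, $a_1\notin\{a_2,u_2,u_n\}$. Using Lemma~\ref{lem-local}(b), delete $u_1$ and identify $v_0$ with $a_1$ to a vertex $z$. Using Lemma~\ref{lem-local}(c), delete $v_1$ and $u_2$ and add the edge $za_2$. Now sweep $T_3,\ldots,T_n$.

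Suppose that $a_1=u_j$. There is one special step. It creates no loop, since $a_2=u_{j+1}$ would give the $6$-cycle $u_1v_1u_2u_{j+1}v_ju_j$. At the end $z$ has degree at most two, and deleting it shows that $G-J$ is bad, a contradiction.

Hence $a_1\notin J$ and all steps are ordinary. We end with $G-J$ if $a_2\in J$, which is again impossible, and with $G-J+a_1a_2$ otherwise.
\end{proof}

\begin{lemma}\label{lem-chains}
For all $p$ and $q$ there is an $m$ such that no critical marked graph contains a non-empty family of at most $p$ clean chains with the following properties: no two share a triangle, each has at least $m$ triangles, and all but at most $q$ of their light vertices are adjacent to light vertices of the family.
\end{lemma}
\begin{proof}
Suppose that $G$ contains such a family. If the light vertices of two of its triangles are adjacent, we call them \emph{partners}, and write $T^*$ for the partner of $T$. Join two triangles in an auxiliary graph if they are partners or consecutive in a chain. This graph has maximum degree three, and at most $2p+q$ of its nodes have smaller degree. For large $m$, we can therefore choose in each chain a \emph{window} of five consecutive triangles, so that the windows are at distance at least $20$ from these nodes and from each other.

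Consider a window $W_1,\ldots,W_5$. As the chain is clean, no $W_k^*$ belongs to a window. For $k=2,3,4$, let $A_k$ be the triangle that follows $W_k^*$ in its chain, in the direction away from the window of that chain. The three triangles $A_k$ are distinct, so by symmetry we can assume that $A_3^*\ne A_2$. For $k\in\{2,3\}$ and $l\le4$ we also have $A_k^*\neq W_l$. Otherwise $k\ne l$, and the plain edges at $W_k$ and $W_l$ lie on a cycle of length $|k-l|+5\in\{6,7\}$. Hence the plain edges at
$$W_1,\ W_2,\ W_3,\ W_4,\ A_2,\ A_3$$
are distinct. They also differ from the edges obtained from other windows.

For each window, apply Lemma~\ref{lem-local}(b) to the light vertices of $W_2$ and $W_3$, so that the common vertex of these triangles is identified with the light vertices of $W_2^*$ and $W_3^*$ to a vertex $z$. Then apply Lemma~\ref{lem-local}(c) to $W_1$ and $W_4$. This joins $z$ to the light vertices of $W_1^*$ and $W_4^*$. Afterwards, sweep every chain outwards from $W_1$ and from $W_4$.

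The special steps occur at the pairs $W_2^*,A_2$ and $W_3^*,A_3$. Since the plain edges above are distinct, every new edge joins one of the vertices $z$ to a light vertex that is later deleted in an ordinary step. Thus the vertices $z$ end up isolated. Deleting them leaves a bad proper subgraph of $G$, a contradiction.
\end{proof}

\section{The potential}

The \emph{potential} and the \emph{excess} of a marked graph are
$$\rho(G)=3|V(G)|-2|E(G)|+t(G),\qquad X(G)=2|E(G)|-3t(G)-2|V(G)|.$$
Equivalently, $\rho(G)=t(G)-\sum_v(\deg(v)-3)$, and $X(G)$ is the sum over all vertices of the valency minus two. A critical marked graph of potential $1$ is \emph{tight}. A loop is an example.

A subgraph $H$ is \emph{closed} if it contains each selected triangle of $G$ with which it shares an edge. Adding these triangles to $H$ gives its \emph{closure} $\overline H$. Let $j(H)$ be the number of selected triangles of $G$ with exactly two edges in $H$. Then
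\begin{equation}\label{eq-clos}
\rho(\overline H)\le\rho(H)-j(H).
\end{equation}
Moreover, $\rho(\overline H)=\rho(H)$ only if each added triangle consists of an edge of $H$ and a new vertex of degree two in $\overline H$, called a \emph{tip}. Note also that the valencies in $H$ exceed those in $G$ by at most $j(H)$ in total.

Let $H$ be a closed proper subgraph of a critical marked graph $G$, with at least one edge. By Lemma~\ref{lem-contr}, $G/H$ has a critical subgraph $L$. It contains the root, since otherwise it would be a proper subgraph of $G$. Let $H^+\subseteq G$ consist of $H$ and the edges of $L$ with their ends. As $H$ is closed and $L$ is a loop or loopless, $t(H^+)=t(H)+t(L)$. Hence
\begin{equation}\label{eq-lift}
\rho(H^+)=\rho(H)+\rho(L)-3.
\end{equation}

A \emph{fork} is a selected triangle $uvw$ with two designated light vertices $u$ and $v$. In a critical graph, their plain edges $ua$ and $vb$ satisfy $a,b\notin\{u,v\}$ by Lemma~\ref{lem-local}(c).

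\begin{definition}
Let $G$ be a critical marked graph. Given a fork, let $J=\{u,v\}$. Given a clean ring, let $J$ be its vertex set, $a=a_1$ and $b=a_2$. Let $K$ be a critical subgraph of the bad graph $G-J+ab$; it contains the new edge. Let $H$ be the closure of $K-ab$ in $G$, together with $uvw$, $ua$ and $vb$ in the case of a fork. We call $(K,H)$ a \emph{reduction} at the fork or ring.
\end{definition}

The closure of $K-ab$ avoids $J$. Adding the fork changes the potential by $0$ if $w$ is a new vertex, and by $-3$ otherwise. So $H$ is closed and $\rho(H)\le\rho(K)+2$. If equality holds, the reduction is \emph{exact}. In that case the closure adds only tips, the vertex $w$ of the fork is new, and no vertex has greater valency in $K$ than in $G$.

\begin{lemma}\label{lem-pot}
Let $G$ be a critical marked graph.
\begin{itemize}
\item[(a)] Every proper subgraph $H$ with an edge has $\rho(H)>\rho(G)$. If $H$ is closed, then $\rho(H)\ge\rho(G)+2$, and equality implies that $G/H$ is tight.
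\item[(b)] Every reduction has $\rho(K)\ge\rho(G)$ and $X(K)-X(G)\le\rho(K)-\rho(G)$. If $\rho(K)=\rho(G)$, then it is exact and $G/H$ is tight.
\item[(c)] We have $\rho(G)\le1$. If $G$ is tight and not a loop, then it has a fork.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $|E(G)|$, and can assume that $G$ is not a loop.

We prove (a) by downward induction on $|E(H)|$. Let $H$ be closed. By (\ref{eq-lift}) and by (c) for $L$, we have $\rho(G)\le\rho(H^+)\le\rho(H)-2$. Equality throughout forces $H^+=G$ and $\rho(L)=1$, so $G/H=L$ is tight. If $H$ is not closed, then $\rho(H)\ge\rho(\overline H)\ge\rho(G)$. Equality throughout would give a vertex of degree two in $\overline H=G$, which is impossible.

For (b), let $j=j(K-ab)$. The edge $ab$ replaces plain edges at $a$ and $b$, so $X(K)\le X(G)+j$. If $H\ne G$, then
$$\rho(G)+2\le\rho(H)\le\rho(K)+2-j.$$
If $H=G$, then the reduction is at a fork and $w$ is not new, so $\rho(G)\le\rho(K)-1-j$. In both cases (b) follows.

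For (c), if $G$ has a fork, then $\rho(G)\le\rho(K)\le1$ by (b) and induction. Otherwise, each selected triangle has two vertices of degree at least four. A vertex of degree $d\ge4$ lies in at most $d/2\le2(d-3)$ selected triangles. Hence $t(G)\le\sum_v(\deg(v)-3)$, that is, $\rho(G)\le0$.
\end{proof}

Part (c) is enough for the plane and the projective plane. For other surfaces we must understand the cases of equality. An \emph{attachment} of $H\subseteq G$ is a vertex of $H$ incident with an edge outside $H$.

\begin{lemma}\label{lem-attach}
Let $G$ be a critical marked graph, and let $H$ be a closed subgraph with an edge such that $\rho(H)=\rho(G)+2$. Then $(x_a-x_b)P_H=0$ for all attachments $a,b$ of $H$.
\end{lemma}
\begin{proof}
Otherwise, Lemma~\ref{lem-contr}(b) gives a bad graph $G_c$ with $c(a)\neq c(b)$. Let $Q$ be its added complete graph. Select $Q$ if it is a triangle, and keep the selected triangles outside $H$ that remain triangles. A critical subgraph $L$ of $G_c$ meets $Q$. We have $\rho(L\cap Q)\ge3$, with equality only if $L\cap Q$ is a single vertex.

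Let $H'\subseteq G$ be formed by $H$ and the edges of $L$ outside $Q$. As in (\ref{eq-lift}),
$$\rho(H')=\rho(H)+\rho(L)-\rho(L\cap Q)\le\rho(G).$$
By Lemma~\ref{lem-pot}(a), $H'=G$ and $L\cap Q$ is a single vertex. But then $L$ contains all edges outside $H$, so it contains the distinct images of $a$ and $b$, a contradiction.
\end{proof}

A \emph{diamond} $D$ consists of a selected triangle $pqr$ with $p,q$ light, a fourth vertex $y$, and plain edges $py$ and $qy$. It is closed and $\rho(D)=3$. If $D$ lies in a tight graph $G$, then $y$ is branching, $G/D$ is tight by Lemma~\ref{lem-pot}(a), and $X(G/D)=X(G)-1$.

\begin{lemma}\label{lem-tight}
Let $G$ be tight and not a loop. Suppose that $X(G)\le2$ or that $G$ has at most one branching vertex. Then:
\begin{itemize}
\item[(a)] $G$ has a diamond, and for each plain edge it has a diamond avoiding that edge;
\item[(b)] if $G$ has at most one branching vertex, then it has exactly one, this vertex is in no selected triangle, and all other vertices are light;
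\item[(c)] if $X(G)\le1$, then $G$ is $K_4$ with one selected triangle.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $|E(G)|$, and first find one diamond. Let $(K,H)$ be a reduction at a fork $uvw$. By Lemma~\ref{lem-pot}, $K$ is tight and the reduction is exact. If $K$ is a loop, then $a=b$ and the fork gives a diamond. Otherwise $K$ satisfies the assumptions, so it has a diamond $D$, with vertices $p,q,r,y$, that avoids the edge $ab$. We claim that $D$ is a diamond of $G$.

Suppose that $p$, say, has degree greater than three in $G$. Then $p$ is an attachment of $H$, or the edge $py$ carries a tip. All tips are attachments, and so is $w$. By Lemma~\ref{lem-attach} and (\ref{eq-tri}), $P_H$ is annihilated by $x_p-x_w$ or by $x_p+x_y+x_w$. Let $H_1$ be $H$ without its tips. Taking the coefficient of the product of the squared tip variables, we see that the same form annihilates $P_{H_1}$. Exchanging $p$ and $q$ is an automorphism of $H_1$. Therefore $(x_p-x_q)P_{H_1}=0$, that is, $H_1+pq$ is bad.

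The subgraph $D+pq$ is good by Lemma~\ref{lem-local}(a), so $H_1/D$ is bad. Deleting $w$, $v$ and $u$ in turn shows that $(K-ab)/D$ is bad. This is a proper subgraph of the critical graph $K/D$, a contradiction.

So $G$ has a diamond $D$, with vertices named as above. The tight graph $G/D$ has at most one branching vertex. If it is a loop, then $G=K_4$ and all claims hold. Otherwise $X(G/D)\ge1$ by induction, so $X(G)\ge2$. This proves (c). It remains to prove (b) and to find a diamond edge-disjoint from $D$.

Suppose that $y$ is the only branching vertex of $G$. By induction, the root of $G/D$ is its branching vertex and is in no selected triangle, and the other vertices are light. Hence $r$ is light and (b) holds. A diamond of $G/D$ avoiding the plain edge at $r$ is a diamond of $G$.

Otherwise $X(G)=2$, and $G/D=K_4$. If the root is in the selected triangle, the other two vertices of this triangle are the light vertices of a diamond of $G$. If not, two of the three plain edges at the root have a common end in $G$, and they give a diamond.
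\end{proof}

\section{The main results}

A triangle of type $3$ is a \emph{net}. A \emph{terminal} is a triangle of type $1$ whose light vertex is adjacent to a net. A reduction is \emph{neutral} if $\rho(K)=\rho(G)$ and $X(K)=X(G)$.

\begin{lemma}\label{lem-neutral}
A neutral reduction $(K,H)$ of $G$ is at a fork whose triangle $uvw$ is a net. All vertices outside $K$ are light, and the plain edge at each tip leads to a net. If $w$ is adjacent to the light vertex $c$ of a terminal, then $K=G-\{u,v,w,c\}+ab$.
\end{lemma}
\begin{proof}
The reduction is exact and preserves the excess. So the vertices of $K$ keep their valencies, and all other vertices have valency two. Thus only the root of the tight graph $G/H$ can be branching. By Lemma~\ref{lem-tight}(b), or trivially if $G/H$ is a loop, every selected triangle meeting $H$ lies in $H$, and all vertices outside $H$ belong to nets. It follows that all vertices outside $K$ are light. So the reduction is not at a ring, and $uvw$ is a net.

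If an edge outside $H$ has both ends in $H$, then $G/H$ is a loop. This edge is then the only one outside $H$. As $w$ and the tips are the vertices of degree two in $H$, it is incident with all of them. This gives the claim about tips. In the last claim, $c$ is in no net, so $c\in V(H)$. Hence $G=H+wc$, and $c$ is the only tip.
\end{proof}

In the last case we say that $K$ is obtained by \emph{pruning} the terminal. This makes the two joints of the terminal light.

Let $\Gamma(G)$ be the graph whose nodes are the nets of $G$ and whose edges are the plain edges between them. Let $\kappa(G)$ be the number of its components.

\begin{lemma}\label{lem-forest}
If $G$ is critical, then $\Gamma(G)$ is a forest.
\end{lemma}
\begin{proof}
It has no loops by Lemma~\ref{lem-local}(c). Suppose that a cycle passes through a net $uvw$ using the plain edges at $u$ and $w$, and take a reduction at the fork $u,v$. The graph $K$ contains $a$ and has minimum degree three. So it contains in turn all other nets of the cycle, and then $w$. But $w$ has degree one in $G-\{u,v\}+ab$.
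\end{proof}

Let $t_k$ be the number of triangles of type $k$. By Lemma~\ref{lem-forest}, exactly $t_3+2\kappa$ plain edges have precisely one end in a net. If $G$ is loopless, critical and without branching vertices, then counting joints gives
\begin{equation}\label{eq-types}
2\rho(G)=2t_3+t_2-t_0.
\end{equation}
The surface enters through the following estimate.

\begin{lemma}\label{lem-euler}
Let $G$ be a simple critical graph without cycles of lengths $4$ to $7$, drawn in a surface of Euler genus $\gamma$. Select all its triangles. Then $2\rho(G)-X(G)\ge16-8\gamma$.
\end{lemma}
\begin{proof}
The triangles are edge-disjoint, as there is no $4$-cycle. We can assume that the drawing is cellular, with $F$ faces. Consider a face of length at most $7$. Its edges form a subgraph of minimum degree at least two in which every cycle is a triangle. An end block of this subgraph is a triangle, and at two of its vertices the face has an angle between the two edges of this triangle. Since $G$ has minimum degree three, a triangle arises in this way from at most one face. Hence $2|E(G)|\ge8F-5t(G)$, and Euler's formula gives
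$$2\rho(G)-X(G)=8|V(G)|-6|E(G)|+5t(G)\ge8(2-\gamma).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torus}]
Suppose that the graph is bad, and let $G$ be a critical subgraph with all triangles selected. By Lemmas~\ref{lem-euler} and \ref{lem-pot}(c), $0\le X(G)\le2\rho(G)\le2$. If $\rho(G)=1$, then Lemma~\ref{lem-tight} gives a diamond, and thus a $4$-cycle. So $\rho(G)=X(G)=0$.

Let $G'$ be $G$ or a graph obtained from it by prunings. We claim that every reduction of $G'$ is neutral. Otherwise Lemma~\ref{lem-pot} shows that $K$ is tight and $X(K)\le1$, so $K$ is a loop or $K_4$. In the first case $a=b$ is branching in $G'$, which is impossible. In the second, the vertex of valency three in $K$ has valency two in $G'$, so two of its edges in $K$ lie in a selected triangle of $G'$. This triangle shares two vertices with the selected triangle of $K$. That is impossible as well, since both are triangles of the simple graph $G$.

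By Lemma~\ref{lem-neutral}, $G'$ has no triangle of type $2$ and no clean ring. We deduce the following for $G$.
\begin{itemize}
\item[($\dagger$)] \emph{A selected triangle $Q$ that meets a terminal $T\neq Q$ has type $0$ and meets no other terminal.}
\end{itemize}
Indeed, $Q$ contains a joint, so it has type at most $1$. Pruning $T$ raises its type by one, so the type was $0$. Suppose that $Q$ meets another terminal $T'$. The nets adjacent to $T$ and $T'$ differ, as otherwise there is a $6$-cycle. Also, $T'$ does not meet $T$, by what we have just shown. So $T'$ remains a terminal after pruning $T$. Pruning it too gives $Q$ type $2$, a contradiction.

There are $t_3+2\kappa$ terminals, and each meets two other selected triangles. By ($\dagger$), $t_0\ge2t_3+4\kappa$. Now (\ref{eq-types}) gives $\kappa=0$, and hence $t_3=t_0=0$. Thus all triangles have type $1$, and $G$ contains a ring. This ring is clean, a contradiction.
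\end{proof}

For other surfaces, we repeat this argument away from a bounded number of exceptional vertices.

\begin{theorem}\label{thm-finite}
For all integers $\rho_0$, $X_0$ and $s$, only finitely many critical marked graphs have potential $\rho_0$, excess $X_0$, and at most $s$ vertices on short cycles.
\end{theorem}
\begin{proof}
Such graphs have maximum degree at most $2X_0+4$. Call a sequence of them a \emph{counterexample} if their orders tend to infinity. Suppose that there is one. Choose $\rho_0\le1$ as large as possible, and subject to this $X_0$ as small as possible, with $s$ arbitrary. We write $G$ for a member of the sequence. A quantity is \emph{bounded} if it has a bound independent of the member, and we pass to subsequences freely. Claims (i)--(iii) hold for every counterexample with these values of $\rho_0$ and $X_0$.

\medskip
(i) \emph{No bounded subgraph $H$ of $G$ with an edge has $\rho(H)\le2$.}

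We can assume that $H$ is closed. Take $L$ and $H^+$ as in (\ref{eq-lift}). As $\rho(H^+)\ge\rho_0$, we have $\rho(L)>\rho_0$. The root has bounded degree, and $j(H^+)$ is bounded by (\ref{eq-clos}). So $L$ has bounded excess and boundedly many vertices on short cycles. By the choice of $\rho_0$, $L$ is bounded. Thus $\overline{H^+}$ is bounded and has potential at most $\rho(H)-2$. Repeating this a bounded number of times gives a subgraph of potential less than $\rho_0$, contrary to Lemma~\ref{lem-pot}(a).

\medskip
(ii) \emph{In every non-neutral reduction of $G$, the vertices $a$ and $b$ are at bounded distance from a branching vertex.}

The graph $K$ has boundedly many vertices on short cycles. By Lemma~\ref{lem-pot}(b), it has either greater potential and bounded excess, or the same potential and smaller excess. So $K$ and $H$ are bounded. By (i), $3\le\rho(H)\le\rho(K)+2$. Thus $K$ is tight and the reduction is exact. If $K$ is a loop, then $a=b$ is branching. Otherwise $K$ has a branching vertex by Lemma~\ref{lem-tight}(b), and this vertex is branching in $G$. As $K$ is connected and $a,b$ are at distance at most four in $G$, the claim follows.

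\medskip
Call a triangle \emph{remote} if its distance from all branching vertices and short cycles exceeds a suitably large constant. All but boundedly many selected triangles are remote. By (ii) and Lemma~\ref{lem-neutral}, no remote triangle has type $2$, and no ring consists of remote triangles.

Claim (ii) also applies after one or two prunings. A pruning keeps the branching vertices and shortens distances by at most two. Hence, if the constant is large enough, the proof of ($\dagger$) is valid for every remote triangle $Q$.

\medskip
(iii) \emph{We have $t_0=2t_3+O(1)$, and $\kappa(G)$ is bounded.}

Equation (\ref{eq-types}) holds with a bounded error and $t_2$ is bounded, which gives the first part. There are $t_3+2\kappa-O(1)$ terminals, so $t_0\ge2t_3+4\kappa-O(1)$ by ($\dagger$). This gives the second part.

\medskip
We can therefore assume that $h$ components of $\Gamma(G)$ have orders tending to infinity, and that the rest are bounded. Choose the counterexample, with the same $\rho_0$ and $X_0$, so that $h$ is as small as possible.

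\medskip
(iv) \emph{We have $h=0$.}

Otherwise, root an unbounded component at a leaf. Let $B$ bound the number of nets that are not remote. Some node has between $B+1$ and $2B+1$ descendants, counting itself. So there is a remote net $uvw$ with boundedly many descendants, where $w$ is adjacent to the parent net. A reduction $(K,H)$ at the fork $u,v$ is neutral. By Lemma~\ref{lem-neutral}, $K$ contains all joints of $G$, whose number tends to infinity by (iii). So the graphs $K$ form a counterexample.

As $K$ has minimum degree three and avoids $w$, it contains no net of our component except descendants of $uvw$. Likewise, it contains each other component either entirely or not at all.

A joint of $G$ becomes light in $K$ only if it shares a selected triangle with a tip. If that triangle does not have type $2$ or a branching vertex, it is a terminal by Lemma~\ref{lem-neutral}. By ($\dagger$), a remote triangle that is not a net of $G$ therefore does not become a net of $K$. So $K$ has boundedly many new nets, and $\Gamma(K)$ has at most $h-1$ unbounded components. This contradicts the choice of $h$.

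\medskip
By (iii) and (iv), all but boundedly many selected triangles are remote and have type $1$. These triangles form no ring, so they form a bounded number of clean chains. The chains cover all but boundedly many vertices, since a vertex in no selected triangle is branching. We can assume that each chain is bounded or has length tending to infinity. The chains of the latter kind contradict Lemma~\ref{lem-chains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-surf}]
Let $\gamma$ be the Euler genus of $\Sigma$. Consider a simple critical graph $G$ in $\Sigma$ without cycles of lengths $4$ to $7$, with all triangles selected. By Lemmas~\ref{lem-euler} and \ref{lem-pot}(c), we have $8-4\gamma\le\rho(G)\le1$ and $0\le X(G)\le8\gamma-14$. By Theorem~\ref{thm-finite}, $|V(G)|\le N$ for some $N$ depending only on $\gamma$.

If $G$ is a subgraph of a drawing of edge-width greater than $N$, then all its cycles are contractible. Hence $G$ is planar, and Lemma~\ref{lem-euler} gives $\rho(G)\ge8$, a contradiction.
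\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-seven}]
Suppose that there is a critical subgraph $G$. It is $2$-connected, so its faces are bounded by cycles. Select the triangular faces. We show that $\rho(G)>1$, contrary to Lemma~\ref{lem-pot}(c).

In case (a), let $F_7$ be the number of faces of length $7$. Euler's formula gives $2\rho(G)-X(G)\ge16-F_7$. As there is no $6$-cycle, a triangle shares at most one edge with a $7$-cycle. So each face of length $7$ has at least three angles between two plain edges. A vertex of valency $d$ has no such angle if $d=2$, and at most $d\le3(d-2)$ of them otherwise. Thus $F_7\le X(G)$ and $\rho(G)\ge8$.

In case (b), let $\tau(f)$ be the number of edges of a non-triangular face $f$ that lie in selected triangles. These triangles are distinct, as $G$ has minimum degree three. We have $\tau(f)\le3(|f|-6)$, by assumption if $|f|\le8$ and trivially otherwise. Summing over the non-triangular faces, Euler's formula gives
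$$2\rho(G)=12+\sum_f\bigl(|f|-6-\tau(f)/3\bigr)\ge12.\qedhere$$
\end{proof}

\end{document}
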